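\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\hbar}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Nat}{\mathcal{U}}
\newcommand{\Ud}{\dot{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\oo}{\mathfrak{o}}

\begin{document}

\begin{center}
{\Large\bf Integral Drinfeld Twists\\[0.3em]
and a $p$-adic Drinfeld--Kohno Theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over complex formal power series, the quantum group of a simple Lie
algebra is a Drinfeld twist of the enveloping algebra. The cohomological
proof of this fact does not apply to the divided power forms of Lusztig
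and Kostant, which are not rigid. It is shown that the isomorphism and
the twist can nevertheless be chosen to respect these forms, with
explicit denominators that do not depend on the Lie algebra. As a
consequence, for a unit $q$ of $\Z_p$ the $p$-adic completions of the
two forms are isomorphic, compatibly with weights, if and only if
$q^2\equiv1$ modulo $p$. For $q\equiv1$ modulo $p$ (modulo $4$ if $p=2$)
the twist converges and yields a Drinfeld--Kohno theorem for
representations on $p$-adic lattices. The results hold in all Lie types
and for all primes.
\end{abstract}

\section{Introduction}

The quantum enveloping algebra of a complex simple Lie algebra $\g$ is
isomorphic to $U(\g)[[\h]]$, and its coproduct is conjugate to the
classical one by a twist. The same twist turns the $R$-matrix
representations of the braid groups into those defined by an associator
\cite{D2,D3}. This is the algebraic form of the Drinfeld--Kohno theorem.

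Modular and $p$-adic representation theory use integral forms of the two
algebras: Kostant's form, whose modules include the representations of
the Chevalley group scheme, and Lusztig's quantum analogue of it
\cite{L1,L2}. Drinfeld's theorem says nothing about these forms. Its
proof inverts Casimir eigenvalues, which are divisible by arbitrarily
high powers of every prime. This is not only a defect of the proof. Over
a field of characteristic $p$, Lusztig's form is a nontrivial deformation
of Kostant's.

Quantum groups over $p$-adic fields were proposed by Soibelman \cite{So}
and studied further in \cite{Du,Sm}. Smith \cite{Sm} raised the problem
of proving a $p$-adic Drinfeld--Kohno theorem. As a first step he
obtained a rigidity theorem for certain analytic completions, conditional
on the vanishing of bounded cohomology groups. In type $A$ there are also
an explicit isomorphism over $\C[[\h]]$ \cite{AG} and comparisons of
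Hecke algebras at different parameters \cite{BK}. On the side of
associators, Alekseev, Podkopaeva and \v{S}evera \cite{APS} constructed
a rational associator which converges $p$-adically for every $p$. We ask
whether the isomorphism and the twist can be chosen so that they preserve
all lattices and have no worse denominators than this associator. We
prove that they can. This gives an unconditional $p$-adic
Drinfeld--Kohno theorem in all types, which holds over the ring of
integers and its finite quotients. To our knowledge it was not known
before even over the field $\mathbb{Q}_p$.

Sec.~\ref{sec:Forms} introduces the integral forms and states the results
we use from the literature. In Sec.~\ref{sec:Construct} we normalize an
arbitrary twist on extremal vectors of Verma modules
(Prop.~\ref{th:Normal}). The normalization forces integrality, first of
the twist (Prop.~\ref{th:Twist}) and then of the divided powers
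(Prop.~\ref{th:Powers}). The use of extremal vectors to represent weight
spaces goes back to Kazhdan and Lusztig \cite{KL}, see also \cite{NT}.
The formula we obtain for the twist is a weight graded version of the one
of Etingof and Kazhdan \cite{EK}. The main results follow by
specialization: the comparison of the two integral forms
(Prop.~\ref{th:Main}), the $p$-adic Drinfeld--Kohno theorem
(Prop.~\ref{th:padic}), and the exact range of parameters over $\Z_p$ and
over truncated polynomial rings of odd characteristic
(Prop.~\ref{th:Sharp}).

Throughout, $\g$ is a complex simple Lie algebra with Chevalley
generators $e_i,f_i,h_i$, simple roots $\alpha_i$, root lattice $Q$ and
weight lattice $P$. The invariant form is normalized by
$(\alpha,\alpha)=2$ for short roots. We put $d_\alpha=(\alpha,\alpha)/2$
and $d_i=d_{\alpha_i}$. Then $(P,Q)\subset\Z$, and we fix an integer
$\ell\ge1$ with $\ell(P,P)\subset\Z$. The formal parameter is $\h$.
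Unless it is specialized, $q$ stands for $e^{\h/2}$. We write
$q_i=q^{d_i}$ and $[m]_i=q_i^{m-1}+q_i^{m-3}+\dots+q_i^{1-m}$. The flip
of tensor factors is $\tau$.

\section{Integral Forms and Drinfeld Twists}
\label{sec:Forms}

\subsection{The Forms of Kostant and Lusztig}

Let $U=U(\g)$, with coproduct $\Delta$. Let $U_\h$ be the
Drinfeld--Jimbo algebra over $\C[[\h]]$ with generators $E_i,F_i,h_i$.
With $K_i=q_i^{h_i}$, our conventions are
\begin{equation}
\begin{gathered}
{[E_i,F_j]}=\delta_{ij}\frac{K_i-K_i^{-1}}{q_i-q_i^{-1}}\,,\\
\Delta_q(E_i)=E_i\otimes K_i+1\otimes E_i\,,\qquad
\Delta_q(F_i)=F_i\otimes1+K_i^{-1}\otimes F_i\,.
\end{gathered}
\end{equation}
The divided powers are $e_i^{(k)}=e_i^k/k!$ and
$E_i^{(k)}=E_i^k/[k]_i!$, and likewise for $f_i$ and $F_i$. On weight
vectors $y,y'$ we have
\begin{equation}
\label{eq:CoprodPowers}
\Delta_q(F_i^{(k)})(y\otimes y')
=\sum_{a+b=k}q^{\bullet}\,F_i^{(a)}y\otimes F_i^{(b)}y'\,,
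\end{equation}
and the same for $E_i$. Here and below $q^\bullet$ denotes an integer
power of $q$ whose value is irrelevant.

We use the modified forms, in which the Cartan part is replaced by
orthogonal idempotents $1_\mu$, $\mu\in P$, the projections onto weight
spaces. Lusztig's form $\Ud_v$ is the $\Z[v^{\pm1}]$-subalgebra generated
by all $E_i^{(k)}1_\mu$ and $F_i^{(k)}1_\mu$ in the modified quantum group
over $\mathbb{Q}(v)$. Kostant's form $\Ud_\Z$ is generated by all
$e_i^{(k)}1_\mu$ and $f_i^{(k)}1_\mu$. Both are free over their ground
rings, with bases $b^+b^-1_\mu$, where $b^\pm$ run through homogeneous
bases of the positive and negative parts. Setting $v=1$ turns $\Ud_v$
into $\Ud_\Z$ (see \cite{L1} and \cite[Ch.~23]{L2}). For a commutative
ring $A$ and a unit $q\in A$ we put
\begin{equation}
\Ud_A=A\otimes\Ud_\Z\,,\qquad
\Ud^q_A=A\otimes_{\Z[v^{\pm1}]}\Ud_v\quad(v\mapsto q)\,.
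\end{equation}
All modules are assumed to be direct sums of weight spaces with weights
in $P$.

In a Chevalley basis the Casimir tensor is
\begin{equation}
\label{eq:Casimir}
t=t_0+\sum_{\alpha>0}d_\alpha
(e_\alpha\otimes f_\alpha+f_\alpha\otimes e_\alpha)\,,
\end{equation}
where $t_0$ acts by $(\lambda,\mu)$ on a product of vectors of weights
$\lambda$ and $\mu$. The universal $R$-matrix has the form
\begin{equation}
\label{eq:Rmatrix}
\R=q^{t_0}\Theta\,,\qquad \Theta=1+\sum_{\beta>0}\Theta_\beta\,,
\end{equation}
where the two legs of $\Theta_\beta$ have weights $\beta$ and $-\beta$.
By the product formula \cite[Thm.~8.3.9]{CP}, both legs belong to
Lusztig's form, and $\Theta_\beta$ is divisible there by a power of
$q-q^{-1}$ whose exponent tends to infinity with the height of $\beta$.

\subsection{Natural Operators}
\label{sec:Natural}

Let $\Nat^{(k)}$ be the algebra of linear operators on
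$V_1\otimes\dots\otimes V_k$ which are natural in the complex
$\g$-modules $V_1,\dots,V_k$. It contains $U^{\otimes k}$ and all
functions of the weights. For $u\in\Nat^{(1)}$ we define
$\Delta(u)\in\Nat^{(2)}$ as the action of $u$ on the module
$V_1\otimes V_2$. Expressions such as $(\Delta\otimes\id)(J)$ are defined
in the same way.

Let $M_\mu$ be the Verma module with highest weight vector $m_\mu$ of
weight $\mu$. Let $N$ be the opposite Verma module, with lowest weight
vector $w$ of weight $0$. They contain the lattices
$M_\mu^\Z=\Ud_\Z m_\mu$ and $N^\Z=\Ud_\Z w$. There are module maps
\begin{equation}
\label{eq:Cartan}
\begin{aligned}
M_{\lambda+\mu}&\to M_\lambda\otimes M_\mu\,,&
m_{\lambda+\mu}&\mapsto m_\lambda\otimes m_\mu\,,\\
N&\to N\otimes N\,,& w&\mapsto w\otimes w\,,
\end{aligned}
\end{equation}
and both $M_0$ and $N$ map onto the trivial module $\C$. Put
\begin{equation}
X_\mu=N\otimes M_\mu\,,\qquad X_\mu^\Z=N^\Z\otimes M_\mu^\Z\,,\qquad
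x_\mu=w\otimes m_\mu\,.
\end{equation}
The vector $b^+b^-x_\mu$ equals $b^+w\otimes b^-m_\mu$ plus terms whose
first factor has smaller weight. Hence $1_\mu\mapsto x_\mu$ defines an
isomorphism $\Ud_\Z1_\mu\cong X^\Z_\mu$. In particular, any vector of
weight $\mu$ in any module is the image of $x_\mu$ under a unique module
map, over $\Z$ as well as over $\C$. A natural operator is therefore
determined by its values on the vectors
$x_{\mu_1}\otimes\dots\otimes x_{\mu_k}$, and these values can be
prescribed freely.

We call $u\in\Nat^{(k)}$ \emph{integral} if these values lie in
$X^\Z_{\mu_1}\otimes\dots\otimes X^\Z_{\mu_k}$. Equivalently, $u$
preserves the tensor product of any $\Ud_\Z$-stable lattices. Integral
operators are thus closed under products and under applying $\Delta$ to
a leg. Through their components in
$\Ud_\Z1_{\mu_1}\otimes\dots\otimes\Ud_\Z1_{\mu_k}$ they act naturally on
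tensor products of $\Ud_A$-modules for every $A$. Identities between them
remain valid there, since every such module is a quotient of a direct sum
of modules $A\otimes X_\mu^\Z$.

\subsection{Associators and Their Denominators}

An associator is a group-like series $\Phi(a,b)$ in two noncommuting
variables which satisfies Drinfeld's pentagon and hexagon equations
\cite{D3}, normalized so that the braiding is $e^{t/2}$. Its logarithm is
a Lie series without linear term. Put $D(0)=1$ and, for $n\ge1$,
\begin{equation}
\label{eq:D}
D(n)=\prod_{p\text{ prime}}p^{\,b_p(n)}\,,\qquad
b_p(n)=\Bigl\lfloor\frac{pn}{(p-1)^2}-\frac1{p-1}\Bigr\rfloor\,.
\end{equation}
Only the primes $p\le n+1$ contribute. The values for $n=1,2,3,4$ are
$2$, $24$, $96$, $5760$.

\begin{Theorem}[Alekseev, Podkopaeva, \v{S}evera {\cite[Sec.~4]{APS}}]
\label{th:APS}
There is an associator whose coefficients of degree $n$ lie in
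$D(n)^{-1}\Z$ for all $n$.
\end{Theorem}

We fix such an associator and abbreviate
$\Phi=\Phi(\h t_{12},\h t_{23})$. By Eq.~\eqref{eq:D}, $D(m)D(n)$ divides
$D(m+n)$. Hence
\begin{equation}
\Lambda=\Bigl\{\sum_{n\ge0}a_n\frac{\h^n}{D(n)}\Bigm|a_n\in\Z\Bigr\}
\end{equation}
is a ring. The exponent of $p$ in $n!$ is at most $(n-1)/(p-1)$ for
$n\ge1$, so $2^nn!$ divides $D(n)$, and $q^{\pm1}\in\Lambda$.

\begin{Definition}
A series $\sum_n\h^nu_n\in\Nat^{(k)}[[\h]]$ is called admissible if
$D(n)u_n$ is integral for all $n$.
\end{Definition}

Admissible series form a $\Lambda$-algebra. An admissible series with
constant term $1$ has an admissible inverse.

The operator $t$ need not be integral, since $(\lambda,\mu)$ need not be
an integer. Choose representatives for the classes in $P/Q$, with $0$
representing $Q$, and let $\bar\lambda$ be the representative of
$\lambda+Q$. Let $z\in\Nat^{(2)}$ act by $(\bar\lambda,\bar\mu)$ on a
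product of vectors of weights $\lambda$ and $\mu$. Every module is a
direct sum of submodules with weights in a single class, so $z$ commutes
with all natural operators. By Eq.~\eqref{eq:Casimir}, $t'=t-z$ is
integral. Adding central elements to the arguments does not change a Lie
series without linear term. We conclude that
\begin{equation}
\label{eq:PhiAdm}
\Phi=\Phi(\h t'_{12},\h t'_{23})\quad\text{and}\quad q^{t'}
\quad\text{are admissible.}
\end{equation}
Note that $t'=t$ if one of the two factors has its weights in $Q$.

\subsection{Drinfeld Pairs}

\begin{Definition}
A Drinfeld pair consists of a homomorphism of $\C[[\h]]$-algebras
$\varphi:U_\h\to\Nat^{(1)}[[\h]]$ and an element
$J\in\Nat^{(2)}[[\h]]$ with the following properties. Modulo $\h$,
$\varphi$ is the inclusion of $U$ and $J=1$. Moreover,
$\varphi(h_i)=h_i$ and
\begin{subequations}
\label{eq:Pair}
\begin{align}
\label{eq:PairA}
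(\varphi\otimes\varphi)(\Delta_q g)\,J&=J\,\Delta(\varphi(g))
\qquad(g\in U_\h)\,,\\
\label{eq:PairB}
(\varphi\otimes\varphi)(\R)\,J&=J_{21}\,q^t\,,\\
\label{eq:PairC}
(1\otimes J)\,(\id\otimes\Delta)(J)\,\Phi
&=(J\otimes1)\,(\Delta\otimes\id)(J)\,.
\end{align}
\end{subequations}
\end{Definition}

Since $\varphi(h_i)=h_i$, the operators $\varphi(E_i)$ and $\varphi(F_i)$
shift weights by $\alpha_i$ and $-\alpha_i$, and $J$ preserves the total
weight.

\begin{Theorem}[Drinfeld]
\label{th:Drinfeld}
For every associator there is a Drinfeld pair, with $\varphi$ an
isomorphism onto $U[[\h]]$ and $J\in(U\otimes U)[[\h]]$.
\end{Theorem}

This is \cite[Prop.~3.16]{D2}, combined with the uniqueness of $\Phi$ up
to a symmetric invariant twist \cite[Thm.~A]{D3}. The condition
$\varphi(h_i)=h_i$ can be met by \cite[Prop.~4.3]{D1}.

Drinfeld pairs can be modified in two ways. First, let
$u\in\Nat^{(1)}[[\h]]$ preserve weights and have constant term $1$. By
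naturality, the coproducts of $u$ commute with $\tau$, $t$ and $\Phi$.
Therefore
\begin{equation}
\label{eq:Gauge}
\varphi\mapsto u\,\varphi(\,\cdot\,)\,u^{-1}\,,\qquad
J\mapsto(u\otimes u)\,J\,\Delta(u)^{-1}
\end{equation}
produces another pair, the gauge transform by $u$. Second, for
$\gamma_i\in1+\h\C[[\h]]$ the rescaling
\begin{equation}
\label{eq:Rescale}
E_i\mapsto\gamma_iE_i\,,\qquad F_i\mapsto\gamma_i^{-1}F_i\,,\qquad
h_i\mapsto h_i
\end{equation}
is a Hopf automorphism of $U_\h$ which fixes $\R$. We may compose
$\varphi$ with it and keep $J$.

\section{Constructing Integral Twists}
\label{sec:Construct}

\subsection{The General Approach}

The pair of Theorem~\ref{th:Drinfeld} has complex coefficients about
which nothing is known. We do not try to estimate them. We remove the
freedom \eqref{eq:Gauge}, \eqref{eq:Rescale} and show that the resulting
pair is admissible. There are four steps.

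\begin{enumerate}
\item Choose a gauge in which $J$ fixes $m_\lambda\otimes m_\mu$,
$w\otimes w$ and $w\otimes m_\mu$.
\item Express $J$ in this gauge through $\Phi$ and $q^t$.
\item Use the coproduct to reduce the integrality of all divided powers
to two scalars for each simple root. One is removed by rescaling, and the
other is controlled by the commutation relation.
\item Reduce modulo $\h$ to see that the resulting map between the
integral forms is bijective.
\end{enumerate}

\subsection{The Normalized Twist}

\begin{Proposition}
\label{th:Normal}
Every Drinfeld pair is gauge equivalent to one which satisfies
\begin{equation}
\label{eq:Normal}
J(m_\lambda\otimes m_\mu)=m_\lambda\otimes m_\mu\,,\quad
J(w\otimes w)=w\otimes w\,,\quad
J(w\otimes m_\mu)=w\otimes m_\mu
\end{equation}
for all $\lambda,\mu\in P$. Such a pair is called normalized.
\end{Proposition}

\begin{proof}
The vector $m_\lambda\otimes m_\mu$ spans its weight space, so $J$
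multiplies it by some $c(\lambda,\mu)\in1+\h\C[[\h]]$. On a product of
three highest weight vectors $t_{12}$ and $t_{23}$ act by scalars, so
$\Phi$ acts trivially. By Eq.~\eqref{eq:PairC}, $c$ is a 2-cocycle on
$P$. Both $(\varphi\otimes\varphi)(\R)$ and $q^t$ multiply
$m_\lambda\otimes m_\mu$ by $q^{(\lambda,\mu)}$, so $c$ is symmetric by
Eq.~\eqref{eq:PairB}. A symmetric cocycle defines an abelian extension of
$P$, which splits because $P$ is free. Thus
$c(\lambda,\mu)=b(\lambda+\mu)\,b(\lambda)^{-1}b(\mu)^{-1}$ for a
function $b:P\to1+\h\C[[\h]]$. The gauge transformation by
$\sum_\mu b(\mu)1_\mu$ achieves the first of Eqs.~\eqref{eq:Normal}.

Apply the map $M_0\to\C$. We see that $J$ now fixes
$1\otimes m_\mu\in\C\otimes M_\mu$ and acts trivially on $\C\otimes\C$.
The weight zero space of $N\otimes N$ is spanned by $w\otimes w$ and maps
isomorphically onto $\C\otimes\C$. This gives the second equation. It
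follows that $J$ also fixes $w\otimes1\in N\otimes\C$.

Now define $u\in\Nat^{(1)}[[\h]]$ by its values
\begin{equation}
u\,x_\mu=J^{-1}(w\otimes m_\mu)\in X_\mu[[\h]]\,.
\end{equation}
It preserves weights and has constant term $1$. Applying the maps
$X_\mu\to\C\otimes M_\mu$ and $X_0\to N\otimes\C$ gives $um_\mu=m_\mu$
and $uw=w$. By Eq.~\eqref{eq:Cartan}, $\Delta(u)$ fixes
$m_\lambda\otimes m_\mu$ and $w\otimes w$. Hence
$J'=(u\otimes u)^{-1}J\Delta(u)$ still satisfies the first two equations,
and
\[
J'(w\otimes m_\mu)=(u\otimes u)^{-1}(w\otimes m_\mu)=w\otimes m_\mu\,.
\qedhere
\]
\end{proof}

To compute the normalized twist, write $\sigma=\tau q^t$ for the braiding
which belongs to $\Phi$. Let
\begin{equation}
\Psi=(1\otimes\Phi^{-1})\,(\id\otimes\id\otimes\Delta)(\Phi)
\end{equation}
be the change of brackets from $(V_1V_2)(V_3V_4)$ to $V_1((V_2V_3)V_4)$.
We define the module map
\begin{equation}
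B=\Psi^{-1}\sigma_{23}^{-1}\Psi:\;
(N\otimes N\otimes M_\lambda\otimes M_\mu)[[\h]]\longrightarrow
(X_\lambda\otimes X_\mu)[[\h]]\,,
\end{equation}
where $\sigma_{23}^{-1}$ is the inverse of the braiding
$M_\lambda\otimes N\to N\otimes M_\lambda$ in the middle factors.

\begin{Proposition}
\label{th:Twist}
The twist of a normalized pair is given by
\begin{equation}
\label{eq:Formula}
J^{-1}(x_\lambda\otimes x_\mu)
=B\,(w\otimes w\otimes m_\lambda\otimes m_\mu)\,.
\end{equation}
In particular, it is determined by $\Phi$, and it is admissible.
\end{Proposition}

\begin{proof}
Write $J_{12,34}=(\Delta\otimes\Delta)(J)$, and similarly for other
groups of legs. The iterated twists for the two bracketings are
\[
T=J_{1,2}\,J_{3,4}\,J_{12,34}\,,\qquad
T'=J_{2,3}\,J_{23,4}\,J_{1,234}\,.
\]
Two applications of Eq.~\eqref{eq:PairC} give $T'\Psi=T$. Put
$\check R=\tau\,(\varphi\otimes\varphi)(\R)$. Then Eq.~\eqref{eq:PairB}
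reads $J\sigma=\check RJ$. Since $\sigma$ is a module map, $\sigma_{23}$
commutes with $J_{23,4}J_{1,234}$. Therefore
$T'\sigma_{23}=\check R_{23}T'$, and
\begin{equation}
\label{eq:TB}
TB=\check R_{23}^{-1}\,T\,.
\end{equation}

Let $\xi=w\otimes w\otimes m_\lambda\otimes m_\mu$. It is the image of
$w\otimes m_{\lambda+\mu}$ under the maps \eqref{eq:Cartan}, so
$J_{12,34}$ fixes it by the third of Eqs.~\eqref{eq:Normal}. The other
two equations then give $T\xi=\xi$. By Eq.~\eqref{eq:Rmatrix} we have
$\check R(m_\lambda\otimes w)=w\otimes m_\lambda$. Thus Eq.~\eqref{eq:TB}
yields
\[
J_{1,2}\,J_{3,4}\,J_{12,34}\,B\xi
=w\otimes m_\lambda\otimes w\otimes m_\mu=x_\lambda\otimes x_\mu\,.
\]
The right hand side is fixed by $J_{1,2}J_{3,4}$, and $J_{12,34}$ is the
action of $J$ on $X_\lambda\otimes X_\mu$. This proves
Eq.~\eqref{eq:Formula}.

The weights of $N$ lie in $Q$, so in $B$ we may replace $t$ by $t'$. By
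\eqref{eq:PhiAdm}, $B$ is then a product of a flip and admissible series.
The coefficient of $\h^n$ in $B\xi$ therefore lies in
$D(n)^{-1}X_\lambda^\Z\otimes X_\mu^\Z$. Hence $J^{-1}$ is admissible,
and so is $J$.
\end{proof}

To first order, Eq.~\eqref{eq:Formula} gives
$J=1+\frac\h2\sum_{\alpha>0}d_\alpha f_\alpha\otimes e_\alpha+O(\h^2)$.

\subsection{The Divided Powers}

\begin{Proposition}
\label{th:Powers}
Let $(\varphi,J)$ be normalized. After a rescaling \eqref{eq:Rescale},
all $\varphi(E_i^{(k)})$ and $\varphi(F_i^{(k)})$ are admissible.
\end{Proposition}

\begin{proof}
We fix $i$ and omit it from the generators. Let
$\Gamma=\Lambda\cap(1+\h\C[[\h]])$. This is a subgroup of
$1+\h\C[[\h]]$ which contains $q$. We write $\sim$ for equality modulo
$\Gamma$.

The weight $\mu-k\alpha_i$ has multiplicity one in $M_\mu$, and
$k\alpha_i$ has multiplicity one in $N$. So there are
$c_k(\mu),c'_k\in1+\h\C[[\h]]$ with
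\begin{equation}
\varphi(F^{(k)})\,m_\mu=c_k(\mu)\,f^{(k)}m_\mu\,,\qquad
\varphi(E^{(k)})\,w=c'_k\,e^{(k)}w\,.
\end{equation}
Apply Eq.~\eqref{eq:PairA} for $g=F^{(k)}$ to $m_\lambda\otimes m_\mu$.
Using Eqs.~\eqref{eq:CoprodPowers}, \eqref{eq:Cartan} and
\eqref{eq:Normal}, we get
\begin{multline}
\sum_{a+b=k}q^\bullet\,c_a(\lambda)\,c_b(\mu)\,
f^{(a)}m_\lambda\otimes f^{(b)}m_\mu\\
=c_k(\lambda+\mu)\,J\sum_{a+b=k}f^{(a)}m_\lambda\otimes f^{(b)}m_\mu\,.
\end{multline}
The vectors $f^{(a)}m_\lambda\otimes f^{(b)}m_\mu$ form a $\Z$-basis of
a weight space of $M_\lambda^\Z\otimes M_\mu^\Z$. Since $J$ is admissible
with constant term $1$, it maps their sum to a vector all of whose
coordinates lie in $\Gamma$. Hence
\begin{equation}
c_a(\lambda)\,c_b(\mu)\sim c_{a+b}(\lambda+\mu)\,.
\end{equation}
As $c_0(\mu)=1$, this implies $c_k(\mu)\sim c_k(0)\sim c_1(0)^k$. The
same computation for $E^{(k)}$ on $w\otimes w$ gives
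$c'_k\sim(c'_1)^k$. We rescale so that $c_1(0)=1$. Then all $c_k(\mu)$
lie in $\Gamma$.

Next apply Eq.~\eqref{eq:PairA} to $x_\mu=w\otimes m_\mu$, which is fixed
by $J$. Since $\varphi(F)w=0$ and $\varphi(E)m_\mu=0$, only one term of
each coproduct survives:
\begin{equation}
\begin{aligned}
\varphi(F^{(k)})\,x_\mu
&=q^\bullet\,c_k(\mu)\,J^{-1}(w\otimes f^{(k)}m_\mu)\,,\\
\varphi(E^{(k)})\,x_\mu
&=q^\bullet\,c'_k\,J^{-1}(e^{(k)}w\otimes m_\mu)\,.
\end{aligned}
\end{equation}
Admissibility is tested on the vectors $x_\mu$. So $\varphi(F^{(k)})$
and $(c'_1)^{-k}\varphi(E^{(k)})$ are admissible for all $k$.

It remains to show that $c'_1\in\Gamma$. Take $\mu$ with $\mu(h_i)=1$.
The commutation relation gives $\varphi(E)\varphi(F)m_\mu=m_\mu$. The
admissible series $(c'_1)^{-1}\varphi(E)\varphi(F)$ therefore multiplies
$m_\mu$ by $(c'_1)^{-1}$. Hence $(c'_1)^{-1}$ lies in $\Lambda$, and so
in $\Gamma$.
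\end{proof}

\subsection{Comparison of the Integral Forms}

From now on $(\varphi,J)$ is the pair of Prop.~\ref{th:Powers}. Let
$\Lambda_n$ be the quotient of $\Lambda$ by the ideal of series of order
greater than $n$. If a $\Lambda_n$-algebra $A$ contains an $\ell$-th root
of $q$, we fix one and use it to define $q^{t_0}$ and $q^z$. We then put
$q^t=q^zq^{t'}$. Since $q-q^{-1}$ is nilpotent in $A$, the sum
\eqref{eq:Rmatrix} is finite over $A$ and acts on all modules.

\begin{Proposition}
\label{th:Main}
Let $A$ be a commutative algebra over $\Lambda_n$ for some $n$, and let
$q\in A$ be the image of $e^{\h/2}$.
\begin{itemize}
\item[\textup{(i)}] $\varphi$ induces an isomorphism of $A$-algebras
$\Ud^q_A\to\Ud_A$ which fixes every $1_\mu$.
\item[\textup{(ii)}] The pullback $\varphi^*$ together with $J$ is a
monoidal equivalence from the category of $\Ud_A$-modules, with
associativity constraint $\Phi$, to the category of $\Ud_A^q$-modules.
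\item[\textup{(iii)}] If $A$ contains an $\ell$-th root of $q$, this
equivalence takes $\tau q^t$ to the braiding $\tau\R$.
\end{itemize}
These data are compatible with homomorphisms of $\Lambda$-algebras.
\end{Proposition}

\begin{proof}
(i) It suffices to treat $A=\Lambda_n$. Since $\varphi(h_i)=h_i$, the
rule $g1_\mu\mapsto\varphi(g)1_\mu$, $v\mapsto q$ defines a homomorphism
on $\Ud_v$. By Prop.~\ref{th:Powers} its values are admissible. By
Sec.~\ref{sec:Natural}, an admissible series of the form $u1_\mu$,
truncated after order $n$, is an element of
$\Lambda_n\otimes\Ud_\Z1_\mu$. We obtain a homomorphism
$\Ud^q_{\Lambda_n}\to\Ud_{\Lambda_n}$ which fixes the $1_\mu$.

Let $I\subset\Lambda_n$ be the ideal of series without constant term. It
is nilpotent, and $\Lambda_n/I=\Z$. Modulo $I$ our homomorphism is the
identification of $\Ud_v$ at $v=1$ with $\Ud_\Z$. A map of free modules
which is bijective modulo a nilpotent ideal is bijective.

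(ii) Eq.~\eqref{eq:PairC}, and Eq.~\eqref{eq:PairA} for the divided
powers, are identities between admissible series. They therefore hold on
$\Ud_A$-modules. They say that
$J:\varphi^*(V\otimes W)\to\varphi^*V\otimes\varphi^*W$ is an isomorphism
of modules which is compatible with the associativity constraints. Taking
the trivial module as the middle factor in Eq.~\eqref{eq:PairC} shows
that $J$ acts by one and the same scalar whenever a factor is trivial.
This scalar is $1$ by the proof of Prop.~\ref{th:Normal}.

(iii) Multiplying Eq.~\eqref{eq:PairB} by the central element $q^{-z}$
gives
\[
q^{t_0-z}\,(\varphi\otimes\varphi)(\Theta)\,J=J_{21}\,q^{t'}\,.
\]
This is again an identity between admissible series. We specialize it to
$A$ and multiply by $q^z$.
\end{proof}

\subsection{The $p$-adic Drinfeld--Kohno Theorem}

Let $\oo$ be a complete discrete valuation ring of characteristic zero
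and residue characteristic $p$, with $\val(p)=1$. Assume that $q\in\oo$
satisfies
\begin{equation}
\label{eq:Radius}
\val(2q-2)>\frac{p}{(p-1)^2}\,.
\end{equation}
For $\oo=\Z_p$ this means $q\equiv1$ modulo $p$ if $p$ is odd, and
$q\equiv1$ modulo $4$ if $p=2$. Eq.~\eqref{eq:Radius} implies
$\val(q-1)>1/(p-1)$. So $\eta=2\log q$ satisfies $q=e^{\eta/2}$ and
$\val(\eta)=\val(2q-2)$.

Let $\mathcal{C}$ and $\mathcal{C}_q$ be the categories of
$\Ud_\oo$-modules and of $\Ud^q_\oo$-modules which are finitely generated
over $\oo$. The objects of $\mathcal{C}$ are the finitely generated
representations of the simply connected Chevalley group scheme over
$\oo$ (cf.\ \cite[II.1.20]{Ja}).

\begin{Proposition}
\label{th:padic}
Assume Eq.~\eqref{eq:Radius} and set $\h=\eta$.
\begin{itemize}
\item[\textup{(i)}] $\varphi$ converges to an isomorphism between the
$p$-adic completions of $\Ud^q_\oo$ and $\Ud_\oo$ which fixes every
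$1_\mu$.
\item[\textup{(ii)}] $\Phi$ and $J$ converge on tensor products of
objects of $\mathcal{C}$, and $(\varphi^*,J)$ is a monoidal equivalence
$(\mathcal{C},\Phi)\to\mathcal{C}_q$. It is the identity on the
underlying weight graded $\oo$-modules.
\item[\textup{(iii)}] If $\oo$ contains an $\ell$-th root of $q$, the
equivalence is braided. In particular, for $V\in\mathcal{C}$ the
representation of the braid group on $V^{\otimes k}$ defined by $\Phi$
and $q^t$ is conjugate, by an automorphism of the $\oo$-module
$V^{\otimes k}$, to the $R$-matrix representation on
$(\varphi^*V)^{\otimes k}$.
\end{itemize}
\end{Proposition}

\begin{proof}
By Eq.~\eqref{eq:D} we have, for $n\ge1$,
\[
\val\Bigl(\frac{\eta^n}{D(n)}\Bigr)\ge
n\Bigl(\val(\eta)-\frac p{(p-1)^2}\Bigr)+\frac1{p-1}\,.
\]
The right hand side is positive and tends to infinity. Thus
$\h\mapsto\eta$ defines a homomorphism $\Lambda\to\oo$, and each
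$\oo/p^r\oo$ is a $\Lambda_n$-algebra for large $n$. We apply
Prop.~\ref{th:Main} to these rings and pass to the limit over $r$. This
proves (i). A finitely generated $\oo$-module $V$ is the limit of the
$V/p^rV$. Module structures on $V$, and maps between such modules, are
therefore the same as compatible systems of their reductions. This proves
(ii) and (iii). The conjugating automorphism is the iterated twist.
\end{proof}

Because the equivalence is defined over $\oo$, it preserves invariants
which are lost over the field of fractions. For dominant $\lambda$,
consider the stable lattices in the simple module of highest weight
$\lambda$ whose highest weight space is a given free $\oo$-module of rank
one. The smallest is the Weyl module $W(\lambda)$, and the largest is the
dual Weyl module $W'(\lambda)$. If $\pi$ is a uniformizer, the submodules
$W(\lambda)\cap\pi^jW'(\lambda)$ form the Jantzen filtration. The same
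definitions apply in $\mathcal{C}_q$.

\begin{Corollary}
Under the assumption \eqref{eq:Radius}, $\varphi^*$ takes classical Weyl
modules, dual Weyl modules and Jantzen filtrations to the quantum ones.
For all dominant $\lambda,\mu$ and all $j$,
\[
\operatorname{Ext}^j_{\mathcal{C}_q}\bigl(W_q(\lambda),W_q(\mu)\bigr)
\cong\operatorname{Ext}^j_{\mathcal{C}}\bigl(W(\lambda),W(\mu)\bigr)
\]
as $\oo$-modules, compatibly with Yoneda products.
\end{Corollary}

\begin{proof}
The modules $V$ and $\varphi^*V$ have the same weight spaces and the same
submodules. So $\varphi^*$ matches the lattices in the simple modules of
highest weight $\lambda$, preserving inclusions and highest weight
spaces. This gives the first claim. The second follows because
$\varphi^*$ is an $\oo$-linear equivalence of abelian categories.
\end{proof}

\subsection{The Range of Parameters}

Call $\Ud^q_A$ \emph{trivial} if there is an isomorphism of $A$-algebras
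$\Ud_A^q\cong\Ud_A$ which fixes every $1_\mu$. We use the same word for
$p$-adic completions.

\begin{Proposition}
\label{th:Obstruction}
Let $A$ be a commutative ring and $q\in A$ a unit.
\begin{itemize}
\item[\textup{(i)}] If $\Ud^q_A$ is trivial, then $[m]_iA=mA$ for all $i$
and all $m\ge1$.
\item[\textup{(ii)}] There is an isomorphism $\Ud_A^{-q}\cong\Ud_A^q$
which fixes every $1_\mu$.
\end{itemize}
\end{Proposition}

Both parts are elementary and are proved in the appendix. Together with
the results above they give

\begin{Proposition}
\label{th:Sharp}
Let $\g$ be any simple Lie algebra.
\begin{itemize}
\item[\textup{(i)}] Let $p$ be any prime and $q\in\Z_p^\times$. The
$p$-adic completion of $\Ud^q_{\Z_p}$ is trivial if and only if
$q^2\equiv1$ modulo $p$.
\item[\textup{(ii)}] Let $p$ be odd, $A=\mathbb{F}_p[\epsilon]/(\epsilon^r)$
and $q=1+\epsilon$. Then $\Ud^q_A$ is trivial if and only if $r\le p-1$.
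\end{itemize}
\end{Proposition}

\begin{proof}
Take a short simple root $\alpha_i$. Modulo $p$ we have
$[p]_i=q^{1-p}(q^2-1)^{p-1}$. By Prop.~\ref{th:Obstruction}, (i),
triviality over a ring of characteristic $p$ forces $(q^2-1)^{p-1}=0$.
This proves necessity in (ii), and after reduction modulo $p$ also in
(i).

If $q\in\Z_p^\times$ and $q^2\equiv1$ modulo $p$, then $q$ or $-q$
satisfies Eq.~\eqref{eq:Radius}. Sufficiency in (i) follows from
Prop.~\ref{th:padic} and Prop.~\ref{th:Obstruction}, (ii). For (ii), note
that $p$ does not divide $D(n)$ for $n\le p-2$. If $r\le p-1$, the
truncated series $\h\mapsto2\log(1+\epsilon)$ therefore makes $A$ a
$\Lambda_{p-2}$-algebra in which $e^{\h/2}=1+\epsilon$. Now
Prop.~\ref{th:Main} applies.
\end{proof}

\section{Conclusion}

Drinfeld's isomorphism and twist can be chosen so that their terms of
order $n$ preserve all lattices up to the factor $D(n)$
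(Props.~\ref{th:Twist} and \ref{th:Powers}). Lusztig's form is then a
twist of Kostant's over every ring in which these series terminate
(Prop.~\ref{th:Main}), and after completion over the $p$-adic rings in
which they converge (Prop.~\ref{th:padic}). The proof never inverts a
Casimir eigenvalue or the determinant of the Cartan matrix, which is why
no prime has to be excluded. By Prop.~\ref{th:Sharp}, (i), the question
of triviality is completely answered over $\Z_p$. By part (ii), an odd
prime $p$ must enter the denominators of $\varphi$ by order $p-1$, which
is where it first enters $D(n)$.

Two points remain open here. First, for ramified $\oo$ we do not claim
that the bound \eqref{eq:Radius} is optimal. For odd $p$ it cannot be
lowered below $1/(p-1)$, by Prop.~\ref{th:Obstruction}, (i) applied to a
primitive $p$-th root of unity. Our argument does not decide the range in
between. Second, Smith \cite{Sm} also asks for a link with the $p$-adic
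Knizhnik--Zamolodchikov equation of Furusho \cite{Fu}. As observed in
\cite{APS}, Furusho's series satisfies the hexagon equations with trivial
braiding, so it cannot take the place of $\Phi$. Our theorem compares
$R$-matrices with a convergent associator and makes no statement about
that differential equation.

\appendix
\section{Appendix}

\textit{Proof of Prop.~\ref{th:Obstruction}.}
(i) Choose $\lambda\in P$ with $\lambda(h_i)=m$. Divide
$\Ud^q_A1_\lambda$ by the submodule generated by the weight spaces of all
weights $\mu\not\le\lambda$. By the triangular decomposition, the
quotient is the Verma module with divided powers. Its weight spaces of
weights $\lambda$ and $\lambda-\alpha_i$ are free of rank one, with bases
$y$ and $F_iy$, where $y$ is the class of $1_\lambda$. The triangular
decomposition also gives
\[
1_\lambda\Ud^q_A1_{\lambda-\alpha_i}\Ud^q_A\,y=A\,E_iF_iy=[m]_iA\,y\,.
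\]
The ideal $[m]_iA$ is thus determined by the $A$-algebra $\Ud^q_A$ and
its idempotents $1_\mu$. For $\Ud_A$ the same construction gives $mA$.

(ii) We use a change of signs of the kind found in \cite[Ch.~33]{L2}.
Order the simple roots. Put $\varepsilon_{ij}=(-1)^{(\alpha_i,\alpha_j)}$
for $i<j$ and $\varepsilon_{ij}=1$ otherwise, so that
$\varepsilon_{ij}\varepsilon_{ji}=(-1)^{(\alpha_i,\alpha_j)}$ for all
$i,j$. Working in each class modulo $Q$ separately, choose functions
$s_i:P\to\{\pm1\}$ with
$s_i(\lambda+\alpha_j)=\varepsilon_{ij}s_i(\lambda)$. Over
$\mathbb{Q}(v)$ define
\[
E'_i1_\lambda=s_i(\lambda)\,E_i1_\lambda\,,\qquad
F'_i1_\lambda=(-1)^{(\lambda,\alpha_i)+d_i}s_i(\lambda)\,F_i1_\lambda\,.
\]
Then
\[
[E'_i,F'_j]\,1_\lambda=\varepsilon_{ij}\,s_i(\lambda)s_j(\lambda)\,
(-1)^{(\lambda,\alpha_j)+d_j}\,[E_i,F_j]\,1_\lambda\,.
\]
For $i\ne j$ this vanishes. For $i=j$ the sign is
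$(-1)^{d_i(\lambda(h_i)+1)}$, which is the factor by which the quantum
integer $[\lambda(h_i)]_i$ changes under $v\mapsto-v$.

For the Serre relations let $i\ne j$ and $n=1-\alpha_j(h_i)$. The
monomial $(E'_i)^{n-k}E'_j(E'_i)^k1_\lambda$ differs from the unprimed
one by $(-1)^{k(\alpha_i,\alpha_j)}$ times a sign which does not depend
on $k$. The same holds for the $F'$. Under $v\mapsto-v$ the corresponding
Gaussian binomial coefficient is multiplied by
$(-1)^{d_ik(n-k)}=(-1)^{k(\alpha_i,\alpha_j)}$.

So the primed generators satisfy the defining relations for the parameter
$-v$. The resulting homomorphism is inverted by the same change of signs.
It maps $E_i^{(k)}1_\lambda$ and $F_i^{(k)}1_\lambda$ to the
corresponding divided powers up to sign. It therefore restricts to an
isomorphism of Lusztig's forms, which we specialize to $A$. \qed

\end{document}
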